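\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\Ac}{\mathcal A^{\mathrm{conn}}}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\Lb}{\overline{\mathcal L}}
\newcommand{\PB}{\mathcal P}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[2]{\smallskip\noindent$\bullet$ \textbf{Step #1.} \emph{#2}}

\begin{document}

\title[Borromean braids and the Torelli group]{Borromean braids and the lower central series of the Torelli group}
\author{Claude}
\date{Autonomous unpublished manuscript}

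\begin{abstract}
Garoufalidis and Levine proved that finite type invariants of homology 3-spheres map the $2m$-th rational lower central quotient of the Torelli group onto the space of connected trivalent graphs with $2m$ vertices, provided the genus is at least $5m+1$. We give a short proof, which works from genus $3m$ on. Each connected graph is the image of a single commutator, with one conjugate of a Borromean pure braid for each vertex. We also prove the other assertions of their theorem, and its analogues for the Johnson and Lagrangian subgroups.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

S.~Morita \cite{Mo1,Mo2} studied the Torelli group by regluing Heegaard splittings and taking the Casson invariant of the result. The Casson invariant is the first of T.~Ohtsuki's finite type invariants \cite{Oh}, and these are classified by trivalent graphs \cite{GO,LMO,Le}. S.~Garoufalidis and J.~Levine \cite{GL} carried Morita's idea to all degrees. Their main theorem \cite[theorem 5]{GL} maps the lower central quotients of the Torelli group to connected graphs, and asserts that this map is onto in large genus. The surjectivity is by far the hardest part.

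In this paper we:
\begin{itemize}
\item prove the surjectivity by writing down a commutator for each graph and evaluating it from Ohtsuki's definition;
\item lower the genus bound from $5m+1$ to $3m$;
\item prove the remaining assertions of the theorem, and the corresponding surjectivity for two related groups.
\end{itemize}
No result of \cite{GL} is used. The ideas that we borrow from it and from other work are credited in section \ref{sec.dis}.

\subsection{Trivalent graphs and surfaces}

Let $\M$ be the rational vector space with basis the oriented integral homology 3-spheres. For an algebraically split link $K$ in such a manifold $M$, with framings $\pm1$, put
\[
[M,K]=\sum_{K'\subseteq K}(-1)^{|K'|}M_{K'},
\]
where $M_{K'}$ is the result of surgery on $K'$. Framings are $+1$ unless we say otherwise. The brackets of $n$-component links span the term $\F_n$ of Ohtsuki's filtration. We identify $\F_{3m}/\F_{3m+1}$ with the space $\A_m$ of vertex-oriented trivalent graphs with $2m$ vertices, modulo the $AS$ and $IHX$ relations (see section \ref{sub.fti}). The connected graphs span $\Ac_m\subseteq\A_m$.

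An \emph{admissible surface} is an embedding $f:\Sigma\hookrightarrow M$ of a closed oriented surface of genus $g$ in a homology sphere. It cuts $M$ into $M_+$ and $M_-$, and is a \emph{Heegaard surface} if both are handlebodies. Let $H=H_1(\Sigma;\Z)$, with intersection form $\omega$. The kernels $L^\pm$ of $H\to H_1(M_\pm)$ are complementary Lagrangians, the \emph{Lagrangian pair} of $f$.

For a mapping class $h$, form $M_h$ by gluing each $p\in\partial M_+$ to $h(p)\in\partial M_-$. Thus
\begin{equation}\label{eq.left}
M_{ah}\cong M_h\qquad\text{if $a$ extends to a diffeomorphism of }M_- .
\end{equation}
We fix the handedness of the Dehn twist $t_\gamma$ so that inserting it in the gluing is surgery on $\gamma$, with framing one more than the surface framing.

Let $\Lb$ be the group of mapping classes that fix $L^+$ pointwise. It contains the Torelli group $\T$. For $h\in\Lb$ the manifold $M_h$ is a homology sphere, so $h\mapsto M_h$ defines a linear map
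\[
\Phi=\Phi_f:\Q\Lb\to\M .
\]

\subsection{Statement of the results}

For a group $G$ we write $[a,b]=aba^{-1}b^{-1}$ and denote the lower central series by $G_n$. Let $G(n)$ be the subgroup of elements with a positive power in $G_n$, and let $\G_nG=G(n)/G(n+1)$. Let $\tau:\T\to U=\G_1\T$ be the projection. For $g\ge3$ this is Johnson's homomorphism to $\Lambda^3H/H$. For $m\ge1$, define maps with values in $\A_m$ by
\begin{align*}
C_{f,m}(\tau h_1\otimes\dots\otimes\tau h_{2m})&=\Phi\big((1-h_1)\cdots(1-h_{2m})\big), && h_i\in\T,\\
D_{f,m}(a)&=\Phi(1-a), && a\in\T(2m),
\end{align*}
the right sides being read modulo $\F_{3m+1}$.

The Casson invariant $\lambda$ induces a functional $W_\lambda$ on $\A_1=\F_3/\F_4$. Let $\K$ be the group generated by twists on separating curves. Morita's conjugation invariant homomorphism $d_1:\K\to\Q$ \cite{Mo1,Mo3} is given by $d_1(t_\gamma)=12k(g-k)/(2g+1)$ when $\gamma$ bounds a subsurface of genus $k$.

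\begin{theorem}\label{thm.main}
For every admissible surface $f$, the formula above defines a linear map $D_{f,m}:\G_{2m}\T\otimes\Q\to\Ac_m$.
\begin{itemize}
\item[(a)] It is determined by $C_{f,m}$. With brackets on the right taken in the tensor algebra of $U$,
\[
D_{f,m}\big([h_1,[h_2,\dots,[h_{2m-1},h_{2m}]]]\big)
=-C_{f,m}\big([\tau h_1,[\tau h_2,\dots,[\tau h_{2m-1},\tau h_{2m}]]]\big).
\]
\end{itemize}
If $f$ is a Heegaard surface, then also:
\begin{itemize}
\item[(b)] $D_{f,m}$ depends only on the Lagrangian pair, and may be written $D_{L^\pm,m}$.
\item[(c)] $D_{L^\pm,m}(a^{-1})=(-1)^mD_{L^\mp,m}(a)$.
\item[(d)] $D_{L^\pm,m}$ is onto if $g\ge3m$.
\item[(e)] For $g\ge3$, the maps $W_\lambda\circ D_{L^\pm,1}$ and $-\frac1{24}d_1$ agree on the symplectic invariants of $\G_2\T\otimes\Q$.
\end{itemize}
\end{theorem}

This is \cite[theorem 5]{GL}, where (d) is stated for the standard splitting of $S^3$ and $g\ge5m+1$. We deduce (d) from a sharper statement.

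\begin{theorem}\label{thm.comm}
Let $f$ be the standard Heegaard surface of genus $g\ge3m$ in $S^3$, and let $\Gamma$ be a connected vertex-oriented trivalent graph with $2m$ vertices. Then there are $h_1,\dots,h_{2m}\in\T$ such that
\[
D_{f,m}\big([\dots[[h_1,h_2],h_3],\dots,h_{2m}]\big)=\pm\Gamma .
\]
\end{theorem}

Finally, let $\LL\subseteq\Lb$ be the group generated by twists on curves whose classes lie in $L^+$. The next result contains \cite[theorem 6]{GL} and its corollary.

\begin{theorem}\label{thm.KL}
For the same $f$ and $g\ge3m$, the formula $a\mapsto\Phi(1-a)$ defines linear maps of $\G_m\K\otimes\Q$ and of $\G_{3m}\LL\otimes\Q$ onto $\Ac_m$.
\end{theorem}

\subsection{Plan of the proof}

We give each edge of $\Gamma$ a handle and each vertex a Borromean braid. The braids extend over $M_-$, so by \eqref{eq.left} they have no effect on their own. We then conjugate each braid by twists on the handles of the edges that lead to later vertices. Since $\Gamma$ is connected, the vertices can be ordered so that every conjugate except the first still extends over $M_-$. Only one term of the expanded commutator then survives, and it turns out to be Ohtsuki's sum for $\Gamma$.

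Section \ref{sec.pre} lists the quoted results and proves the lemmas. Theorems \ref{thm.comm} and \ref{thm.main} are proved in section \ref{sec.proofs}, and theorem \ref{thm.KL} in section \ref{sec.KL}. Section \ref{sec.dis} compares the argument with earlier ones.

\section{Preliminaries}\label{sec.pre}

\subsection{Commutators in group rings}

We recall a standard fact (see \cite{Qu}).

\begin{lemma}\label{lem.ring}
Let $I$ be the augmentation ideal of $\Q G$. Then $a\mapsto a-1$ induces linear maps $\G_nG\otimes\Q\to I^n/I^{n+1}$, which take group commutators to ring commutators.
\end{lemma}

\begin{proof}
Use the identities
\begin{align*}
ab-1&=(a-1)+(b-1)+(a-1)(b-1),\\
[a,b]-1&=\big((a-1)(b-1)-(b-1)(a-1)\big)a^{-1}b^{-1},\\
a^k-1&=(a-1)(1+a+\dots+a^{k-1}),
\end{align*}
and note that $1+a+\dots+a^{k-1}$ is invertible modulo every power of $I$.
\end{proof}

From now on $I$ is the augmentation ideal of $\Q\T$.

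\subsection{What we use about finite type invariants}\label{sub.fti}

The following three facts underlie the definition of $D_{f,m}$, here as in \cite{GL}.

\smallskip\noindent\textbf{(F1)} \cite{Lv1}, \cite[section 3.2]{GL1}. For an algebraically split link $K\subset S^3$ with $n$ components, the class of $[S^3,K]$ modulo $\F_{n+1}$ depends only on the triple linking numbers $\mu(K)\in\Lambda^3\Z^n$.

\smallskip\noindent\textbf{(F2)} \cite{Oh,GO,LMO,Le}. A graph with a loop is zero by $AS$. Let $\Gamma$ have no loop, with edges $1,\dots,3m$. For a set $S$ of vertices, form a link $K_S$ by placing Borromean rings at the vertices in $S$, trivial links at the others, and bands along the edges. Its components are indexed by the edges, and $\mu(K_S)=\sum_{v\in S}\mu_v$. Here $\mu_v$ is the wedge of the basis vectors for the three edges at $v$, with a sign given by the orientation of $v$. Then
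\begin{equation}\label{eq.oh}
\Gamma\longmapsto\sum_S(-1)^{|S|}[S^3,K_S]
\end{equation}
is an isomorphism $\A_m\cong\F_{3m}/\F_{3m+1}$, and the other quotients $\F_n/\F_{n+1}$ vanish. Under these isomorphisms, reversing orientations acts on $\A_m$ by $(-1)^m$, and the coproduct $\Delta M=M\otimes M$ induces the usual coproduct of graphs, whose primitives are spanned by the connected graphs.

\smallskip\noindent\textbf{(F3)} \cite{GL3}. $\Phi(I^{2m-1})\subseteq\F_{3m}$ for all $m\ge1$. In particular $\Phi(I^{2m})\subseteq\F_{3m}$ and $\Phi(I^{2m+1})\subseteq\F_{3m+1}$.

\smallskip
For part (e) and for the group $\K$ we also use Johnson's theorem \cite{Jo} that $\T(2)=\K$ and $U\cong\Lambda^3H/H$ when $g\ge3$. It plays no role in theorem \ref{thm.comm}.

\subsection{Twists and braids}\label{sub.braids}

Let $J$ be the two-sided ideal of $\Q\Lb$ generated by the elements $1-t_\gamma$ with $[\gamma]\in L^+$.

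\begin{lemma}\label{lem.twist}
Let $h\in\Lb$, and let $\gamma_1,\dots,\gamma_n$ be simple closed curves with classes in $L^+$. Push them into $M_-$ onto distinct parallel copies of $\Sigma$, in order of decreasing depth. They form an algebraically split link $K$ in $M_h$, and
\[
\Phi\big((1-t_{\gamma_1})\cdots(1-t_{\gamma_n})h\big)=[M_h,K].
\]
Consequently $\Phi(J^n)\subseteq\F_n$.
\end{lemma}

\begin{proof}
Since $h$ preserves $L^+$, the curve $\gamma_i$ is null-homologous in the part of $M_h$ on the $M_+$ side of its level. So it has linking number zero with the deeper curves and with its own push-off. Inserting any subset of the twists is therefore $+1$ surgery on the corresponding sublink, which gives the formula. The elements to which it applies span $J^n$, because $\varphi t_\gamma=t_{\varphi(\gamma)}\varphi$.
\end{proof}

We use the following model of the standard splitting of $S^3$. Let $P$ be a planar disk with $g$ holes. Let $M_+=P\times[0,1]$, let $M_-$ be the closure of its complement, and identify $P$ with $P\times\{1\}\subset\Sigma$. The boundary $x_i$ of the $i$-th hole bounds a disk in $M_-$. Choose disjoint arcs $\alpha_i$ in $P$ from $x_i$ to the outer boundary. The curve $y_i=\partial(\alpha_i\times[0,1])$ bounds a disk in $M_+$. Put
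\[
t_i=t_{y_i},\qquad t_F=\prod_{i\in F}t_i .
\]
The $t_i$ commute, and $t_i$ fixes $x_j$ for $j\ne i$.

The mapping class group $\PB$ of $P$ is the framed pure braid group, and it acts on $\Sigma$ by extension by the identity. It is generated by twists on curves with classes in the Lagrangian $L^-$. These commute on homology, so $[\PB,\PB]$ lies in $\T$.

\begin{lemma}\label{lem.closure}
For $\beta\in[\PB,\PB]$ we have $M_\beta\cong S^3$, and the curves $y_i$, pushed into $M_-$, form the closure of the braid $\beta$.
\end{lemma}

\begin{proof}
The pushed curves run vertically through the holes and close up outside, so in $M$ they form the closure of the trivial braid. Extend $\beta$ by the identity over the holes, to a diffeomorphism of the full disk. Then $M_\beta$ is $S^3$ reglued along this disk. An isotopy from the extension to the identity identifies $M_\beta$ with $S^3$. The trace of the holes under this isotopy is, by definition, the braid $\beta$.
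\end{proof}

Given distinct $a,b,c$, choose a three-holed disk $P'\subseteq P$ whose holes are $x_a,x_b,x_c$ and which misses the other arcs $\alpha_i$. This is possible because the arcs do not separate $P$. In $P'$ take a curve $p$ around the holes $a,b$ and a curve $q$ around the holes $b,c$, meeting in two points. We call $\beta=[t_p,t_q]^{\pm1}$ a \emph{Borromean braid on $a,b,c$}. It fixes every $x_i$ and commutes with $t_i$ for $i\ne a,b,c$. It is the usual pure braid whose closure is the Borromean rings on the strands $a,b,c$, split from the other strands. So it has a single nonzero triple linking number, equal to $\pm1$, and inverting $\beta$ changes the sign.

\begin{lemma}\label{lem.absorb}
Let $\beta$ be a Borromean braid on $a,b,c$, and let $\varphi\in\Lb$ fix one of the curves $x_a,x_b,x_c$. Then $\Phi(\varphi(1-\beta)Z)=0$ for all $Z\in\Q\Lb$.
\end{lemma}

\begin{proof}
Call the fixed curve $x$. If the hole $x$ of $P'$ is filled by a disk, then $p$ or $q$ becomes parallel to a boundary component, so $\beta$ becomes isotopic to the identity. The same holds for $\beta'=\varphi\beta\varphi^{-1}$, which is supported in $\varphi(P')$, a surface that again has $x$ as a hole. Cut $M_-$ along a disk bounded by $x$. On the boundary of the cut handlebody, $\beta'$ is isotopic to the identity, so it extends to the interior. The extension is the identity on the two copies of the disk, so $\beta'$ extends over $M_-$. Now $\varphi(1-\beta)Z=(1-\beta')\varphi Z$, and \eqref{eq.left} applies.
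\end{proof}

\section{Proofs}\label{sec.proofs}

\subsection{Proof of theorem \ref{thm.comm}}\label{sub.comm}

We may assume that $\Gamma$ has no loop.

\step{1}{The elements $h_v$.}

Label the edges by $E=\{1,\dots,3m\}$, so that each has its own hole of $P$. Since $\Gamma$ is connected, we can number the vertices $1,\dots,2m$ so that every $v>1$ is adjacent to a smaller vertex. Let $E_v$ be the set of edges joining $v$ to larger vertices. These sets partition $E$. Let $\beta_v$ be a Borromean braid on the three edges at $v$, with triple linking number $\mu_v$. Put
\[
s_v=t_{E_v},\qquad h_v=s_v\beta_vs_v^{-1}\in\T,\qquad X=(1-h_1)\cdots(1-h_{2m}).
\]

\step{2}{Only one term of the commutator survives.}

Let $w=[\dots[[h_1,h_2],h_3],\dots,h_{2m}]$. By lemma \ref{lem.ring} and induction on the length of the commutator,
\[
w-1\equiv X+\sum_{v>1}(1-h_v)Z_v \pmod{I^{2m+1}}
\]
for some $Z_v\in\Q\T$. Each $v>1$ lies on an edge $e\notin E_v$. Then $s_v$ fixes $x_e$, so $\Phi((1-h_v)Z_v)=0$ by lemma \ref{lem.absorb}. By (F3),
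\[
\Phi(1-w)\equiv-\Phi(X)\pmod{\F_{3m+1}} .
\]

\step{3}{The surviving term is $\pm\Gamma$.}

No edge of $E_v$ meets a vertex $u<v$, so $s_v$ commutes with $\beta_u$ for $u<v$. Moving each $s_v$ to the left gives
\[
X=t_E\,R,\qquad\text{where } R=(1-\beta_1)s_1^{-1}(1-\beta_2)s_2^{-1}\cdots(1-\beta_{2m})s_{2m}^{-1}.
\]
We claim that $\Phi(t_FR)=0$ for every proper subset $F$ of $E$. Choose $e\notin F$, and let $u$ be its smaller endpoint. In $t_FR$, no twist $t_e^{\pm1}$ occurs to the left of the factor $1-\beta_u$. What stands to its left is therefore a combination of mapping classes fixing $x_e$, and the claim follows from lemma \ref{lem.absorb}. Hence
\[
\Phi(X)=(-1)^{3m}\,\Phi\Big(\prod_{e\in E}(1-t_e)\cdot R\Big).
\]
The product over $E$ lies in $J^{3m}$, and $R\equiv(1-\beta_1)\cdots(1-\beta_{2m})$ modulo $J$. For a set $S$ of vertices, let $\beta_S$ be the product of the $\beta_v$, $v\in S$, in increasing order. Lemmas \ref{lem.twist} and \ref{lem.closure} give, modulo $\F_{3m+1}$,
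\[
(-1)^m\Phi(X)\equiv\sum_S(-1)^{|S|}\,\Phi\Big(\prod_{e\in E}(1-t_e)\cdot\beta_S\Big)
=\sum_S(-1)^{|S|}[S^3,\widehat\beta_S],
\]
where $\widehat\beta_S$ is the closure of $\beta_S$ on the strands in $E$. Triple linking numbers add under products in $[\PB,\PB]$, so $\mu(\widehat\beta_S)=\sum_{v\in S}\mu_v=\mu(K_S)$. By (F1), the last sum is congruent to the sum \eqref{eq.oh} that defines $\Gamma$. \qed

\subsection{Proof of theorem \ref{thm.main}}\label{sub.main}

We take the assertions in turn.

\step{1}{The definition of $D_{f,m}$, and part (a).}

By lemma \ref{lem.ring} and (F3), both $C_{f,m}$ and $D_{f,m}$ are well defined and linear, with values in $\A_m$. The same lemma gives the formula in (a). The commutators in that formula span $\G_{2m}\T\otimes\Q$, since the graded Lie algebra of a group is generated in degree one. For $a\in\T(2m)$, the element $\xi=M-M_a\in\F_{3m}$ satisfies
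\[
\Delta\xi=\xi\otimes M+M\otimes\xi-\xi\otimes\xi .
\]
The last term has filtration $6m>3m$, and $M$ represents the empty graph modulo $\F_1$. So the class of $\xi$ is primitive, and lies in $\Ac_m$ by (F2).

\step{2}{Parts (b), (c) and (d).}

Recall that a symplectic automorphism of $H$ which preserves the Lagrangian $L$ of a handlebody is induced by a diffeomorphism of the handlebody. Indeed, sliding and flipping handles realizes all automorphisms of $H/L$. The symplectic automorphisms that are trivial on $H/L$ form the group of symmetric integer matrices. This group is generated by twists on the meridians and on band sums of pairs of meridians.

Now let $f$ and $f'$ be Heegaard surfaces in $M$ and $M'$ with the same Lagrangian pair. Choose orientation-preserving diffeomorphisms $M_\pm\to M'_\pm$. By the previous paragraph we can correct them so that their boundary values $a_\pm$ lie in $\T$. Then $\Phi_{f'}(h)=\Phi_f(a_-^{-1}ha_+)$. Multiplication by elements of $\T$ is trivial on $I^{2m}/I^{2m+1}$, and (b) follows.

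Reversing the orientation of $M$, while keeping that of $\Sigma$, exchanges $M_+$ with $M_-$. It therefore exchanges $L^+$ with $L^-$, and replaces $M_h$ by $M_{h^{-1}}$ with the opposite orientation. With (F2) this gives (c).

Any two Lagrangian pairs are related by a mapping class. So $f$ has the same pair as some parametrization of the standard surface in $S^3$, and (d) follows from (b) and theorem \ref{thm.comm}.

\step{3}{Part (e).}

The space $V=\G_2\T\otimes\Q$ is spanned by separating twists. It is a quotient of $\Lambda^2U\otimes\Q$, and hence a representation of the algebraic group $Sp(H)$. After complexifying, the projection $a\mapsto a^0$ onto the invariants is given by averaging over a maximal compact subgroup. Since $d_1$ is invariant, it descends to $V$ and $d_1(a^0)=d_1(a)$. Put $\ell=W_\lambda\circ D_{f,1}$. It suffices to show that $\ell(t_\gamma^0)=-d_1(t_\gamma)/24$ for every separating curve $\gamma$.

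Let $\gamma$ bound a subsurface of genus $k$ with homology $W$, and let $\pi$ be the $\omega$-orthogonal projection of $H$ onto $W$. Let $A\in\mathfrak{sp}(H)$ be $1$ on $L^-$ and $-1$ on $L^+$. The Seifert form $\operatorname{lk}(u,v^+)$ of $\Sigma$ vanishes if $u\in L^-$ or $v\in L^+$, and it differs from its transpose by $\pm\omega$. It is therefore $\pm\frac12\omega(u,(1+A)v)$, and the Conway polynomial of $\gamma$ is
\[
\det\nolimits_W\Big(\sqrt{1+z^2/4}+\tfrac z2\,\pi A\Big)=1+\tfrac18\big(2k-B(A)\big)z^2+\cdots,
\qquad B(Y)=\tr(\pi Y\pi Y).
\]
By Casson's surgery formula \cite{AM}, the coefficient of $z^2$ is $\lambda(M_{t_\gamma})-\lambda(M)=-\ell(t_\gamma)$. Applying this to the images of $\gamma$ under mapping classes, we get
\[
\ell(\varphi\cdot t_\gamma)=-\tfrac18\big(2k-B(\varphi^{-1}A\varphi)\big)
\]
for all integral symplectic $\varphi$. By Zariski density this holds for all complex symplectic $\varphi$.

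The average of $B$ is an invariant quadratic form on the simple Lie algebra $\mathfrak{sp}(H)$, so it equals $c\tr(Y^2)$ for a constant $c$. The operator $Y\mapsto\pi Y\pi$, which represents $B$ with respect to the trace form, is a projection onto $\mathfrak{sp}(W)$. Comparing traces gives
\[
c=\frac{\dim\mathfrak{sp}(W)}{\dim\mathfrak{sp}(H)}=\frac{k(2k+1)}{g(2g+1)} .
\]
Since $\tr A^2=2g$, we conclude that
\[
\ell(t_\gamma^0)=-\frac18\Big(2k-\frac{2k(2k+1)}{2g+1}\Big)=-\frac{k(g-k)}{2(2g+1)}=-\frac{d_1(t_\gamma)}{24}. \qed
\]

\begin{remark}
The cocycle properties of $C_{f,m}$ \cite[theorem 1]{GL} are formal, and we recall the reason. Put $c_n(h_1,\dots,h_n)=\Phi((1-h_1)\cdots(1-h_n))$. The first identity in the proof of lemma \ref{lem.ring} gives $\delta c_n=0$ for even $n$ and $\delta c_n=c_{n+1}$ for odd $n$. By (F3), $c_{2m-1}$ defines an $\A_m$-valued cochain of $\T/\T(3)$. So $C_{f,m}$ is a cocycle of $U$ whose pullback to $\T/\T(3)$ is a coboundary. Its equivariance follows from $\Phi_{f\circ\varphi}(h)=\Phi_f(\varphi h\varphi^{-1})$.
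\end{remark}

\section{The Johnson and Lagrangian subgroups}\label{sec.KL}

\begin{proof}[Proof of theorem \ref{thm.KL}]
The augmentation ideals of $\K$ and $\LL$ lie in $I^2$ and $J$ respectively. So the two maps are defined, and take values in $\Ac_m$, as in step 1 of section \ref{sub.main}. We show that each graph in a spanning set is $\pm\Phi(1-w)$, modulo $\F_{3m+1}$, for some $w\in\K_m\cap\LL_{3m}$.

The graphs with a cycle through all their vertices span $\Ac_m$ \cite{GL2}. Indeed, if a cycle in a connected graph misses a vertex, apply $IHX$ to an edge joining the cycle to a vertex off it. In both resulting graphs the cycle is longer. Let $\Gamma$ have such a cycle, number the vertices along it, and keep the notation of section \ref{sub.comm}.

Put $\LL_0=\Lb$. As $\LL$ is normal in $\Lb$, we have $[\LL_i,\LL_j]\subseteq\LL_{i+j}$ for all $i,j\ge0$. If $E_v=\{e_1,\dots,e_d\}$, let
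\[
k_v=[t_{e_1},[\dots,[t_{e_d},\beta_v]]]\in\T\cap\LL_d ,
\]
with $k_v=\beta_v$ when $d=0$. Let $w$ be the iterated commutator of the $m$ elements $[k_1,k_2],\dots,[k_{2m-1},k_{2m}]$ of $\T_2\subseteq\K$. Then $w\in\K_m\cap\LL_{3m}$, because $\sum_v|E_v|=3m$.

In the abelianization of $\T$ we have $k_v=\sum_{F\subseteq E_v}\pm\,t_F\beta_vt_F^{-1}$. So modulo $I^{2m+1}$, the element $1-w$ is a signed sum of products of factors $t_{F_v}(1-\beta_v)t_{F_v}^{-1}$, one for each vertex, in various orders. Take such a product and an edge $e$, and let $v$ be the endpoint of $e$ whose factor comes first. All the earlier factors are combinations of mapping classes fixing $x_e$. By lemma \ref{lem.absorb}, $\Phi$ kills the product unless $e\in F_v$, and this forces $v$ to be the smaller endpoint of $e$.

Consecutive vertices are adjacent. Hence the only surviving product has its factors in the order $1,\dots,2m$ and has $F_v=E_v$ for all $v$. This product is $X$, and it occurs once. By step 3 of section \ref{sub.comm}, $\Phi(1-w)\equiv\pm\Gamma$.
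\end{proof}

\section{Discussion}\label{sec.dis}

\subsection{Comparison with the proof of Garoufalidis and Levine}

The proof in \cite{GL} first reduces to chord diagrams. It builds a surface with a genus two piece at each vertex, and assigns a Dehn twist to each edge. An inductive rewriting of the product of these twists produces a commutator in a Lagrangian subgroup, up to error terms. The errors are removed using a second space of graphs and a deframing isomorphism, and Johnson's theorem then brings the result into the Torelli group. In section \ref{sub.comm} the commutator is explicit and lies in $\T_{2m}$ from the start, and the unwanted terms vanish exactly. None of those steps is needed.

The strategy of making only one ordering in a commutator count comes from \cite{GL}. So do the short formal arguments for (a) and (c). Lemma \ref{lem.twist} is one of the comparisons of filtrations in \cite{GL3}. The use of mapping classes that extend over a handlebody goes back to Morita \cite{Mo2}. Part (e) is essentially his theorem \cite{Mo1}, also based on Casson's formula, and we have only replaced his computation by an average. Pure braids were placed in the mapping class group by T.~Oda and by Levine (see \cite{Lv2}). Borromean braids describe Ohtsuki's quotients already in \cite{GL1}.

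\subsection{Comparison with claspers}

The shortest other route that we know goes through claspers. K.~Habiro \cite{Ha} showed that surgery on a connected clasper of degree $n$ is realized by the $n$-th lower central subgroup of some Torelli group. G.~Massuyeau \cite{Ma} gives a proof, which also uses pure braids. Habiro and Massuyeau \cite{HM} describe the resulting bracket as a gluing of $Y$-shaped diagrams along dual labels. Surjectivity in large genus can be deduced from these results, together with the comparison of claspers with Ohtsuki's filtration \cite{GGP}.

That picture suggested our choice of one element per vertex and one handle per edge. The clasper route, however, rests on the topological commutator calculus of claspers, including the zip construction. Here lemmas \ref{lem.twist}--\ref{lem.absorb} take the place of that calculus.

\section{A closing question}

For $m=1$ the bound $g\ge3m$ is sharp. In genus two $\T=\K$, and $h\mapsto\lambda(M_h)-\lambda(M)$ is a homomorphism on $\K$ \cite{Mo1}, so $D_{f,1}=0$. For larger $m$, one handle for every edge is probably more than necessary.

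\begin{question}
What is the least genus for which $D_{L^\pm,m}$ is onto?
\end{question}

\begin{thebibliography}{LMO}

\bibitem[AM]{AM} S. Akbulut, J. McCarthy, \emph{Casson's invariant for oriented homology 3-spheres: an exposition}, Math. Notes 36, Princeton Univ. Press, 1990.

\bibitem[GGP]{GGP} S. Garoufalidis, M. Goussarov, M. Polyak, \emph{Calculus of clovers and finite type invariants of 3-manifolds}, Geom. Topol. \textbf{5} (2001) 75--108.

\bibitem[GL]{GL} S. Garoufalidis, J. Levine, \emph{Finite type 3-manifold invariants and the structure of the Torelli group I}, Invent. Math. \textbf{131} (1998) 541--594. Theorem numbers refer to the September 1996 edition, arXiv:q-alg/9609027.

\bibitem[GL1]{GL1} S. Garoufalidis, J. Levine, \emph{On finite type 3-manifold invariants II}, Math. Ann. \textbf{306} (1996) 691--718.

\bibitem[GL2]{GL2} S. Garoufalidis, J. Levine, \emph{On finite type 3-manifold invariants IV: comparison of definitions}, Math. Proc. Cambridge Philos. Soc. \textbf{122} (1997) 291--300.

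\bibitem[GL3]{GL3} S. Garoufalidis, J. Levine, \emph{Finite type 3-manifold invariants, the mapping class group and blinks}, J. Differential Geom. \textbf{47} (1997) 257--320.

\bibitem[GO]{GO} S. Garoufalidis, T. Ohtsuki, \emph{On finite type 3-manifold invariants III: manifold weight systems}, Topology \textbf{37} (1998) 227--243.

\bibitem[Ha]{Ha} K. Habiro, \emph{Claspers and finite type invariants of links}, Geom. Topol. \textbf{4} (2000) 1--83.

\bibitem[HM]{HM} K. Habiro, G. Massuyeau, \emph{Symplectic Jacobi diagrams and the Lie algebra of homology cylinders}, J. Topol. \textbf{2} (2009) 527--569.

\bibitem[Jo]{Jo} D. Johnson, \emph{The structure of the Torelli group II, III}, Topology \textbf{24} (1985) 113--126, 127--144.

\bibitem[Le]{Le} T.T.Q. Le, \emph{An invariant of integral homology 3-spheres which is universal for all finite type invariants}, Amer. Math. Soc. Transl. Ser. 2, \textbf{179} (1997) 75--100.

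\bibitem[LMO]{LMO} T.T.Q. Le, J. Murakami, T. Ohtsuki, \emph{On a universal perturbative invariant of 3-manifolds}, Topology \textbf{37} (1998) 539--574.

\bibitem[Lv1]{Lv1} J. Levine, \emph{Surgery on links and the $\bar\mu$-invariants}, Topology \textbf{26} (1987) 45--61.

\bibitem[Lv2]{Lv2} J. Levine, \emph{Pure braids, a new subgroup of the mapping class group and finite-type invariants}, Contemp. Math. \textbf{231} (1999) 137--157.

\bibitem[Ma]{Ma} G. Massuyeau, \emph{Finite-type invariants of 3-manifolds and the dimension subgroup problem}, J. London Math. Soc. \textbf{75} (2007) 791--811.

\bibitem[Mo1]{Mo1} S. Morita, \emph{Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology \textbf{28} (1989) 305--323.

\bibitem[Mo2]{Mo2} S. Morita, \emph{On the structure of the Torelli group and the Casson invariant}, Topology \textbf{30} (1991) 603--621.

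\bibitem[Mo3]{Mo3} S. Morita, \emph{Casson invariant, signature defect of framed manifolds and the secondary characteristic classes of surface bundles}, J. Differential Geom. \textbf{47} (1997) 560--599.

\bibitem[Oh]{Oh} T. Ohtsuki, \emph{Finite type invariants of integral homology 3-spheres}, J. Knot Theory Ramifications \textbf{5} (1996) 101--115.

\bibitem[Qu]{Qu} D. Quillen, \emph{On the associated graded ring of a group ring}, J. Algebra \textbf{10} (1968) 411--418.

\end{thebibliography}

\end{document}
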